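\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{pro}[teo]{Proposition}
\theoremstyle{definition}
\newtheorem{fed}[teo]{Definition}
\newtheorem{rem}[teo]{Remark}
\newtheorem{exa}[teo]{Example}

\newcommand{\hil}{\mathcal{H}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\FS}{\mathcal{W}_w}
\newcommand{\pesos}{\mathcal{P}(\mathcal{W})}
\newcommand{\glh}{Gl(\mathcal{H})}
\newcommand{\glp}{Gl(\mathcal{H})^+}
\newcommand{\id}{\mathbf{1}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\inv}{^{-1}}
\newcommand{\gm}{\mathbin{\#}}
\newcommand{\pint}[2]{\langle #1,#2\rangle}
\newcommand{\EOE}{\hfill$\blacktriangle$}
\DeclareMathOperator{\sspan}{span}
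\DeclareMathOperator{\tr}{tr}

\title{The similarity problem for frames of subspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Every frame of vectors is mapped onto a Parseval frame by an invertible operator. Ruiz and Stojanoff showed that this fails for frames of subspaces (fusion frames). We characterize the frames of subspaces of a separable Hilbert space which are equivalent to a Parseval one, with no restriction on the number or the dimensions of the subspaces. We compute the best frame bounds in every equivalence class, and we prove that the iteration of $S^{-1/4}$, where $S$ is the frame operator, approaches both of them at a dimension-free rate of optimal order. The Parseval frames in a class are parametrized by the positive invertible fixed points of a linear map. Finally we show that the weights behave in the opposite way: the sequences of subspaces which have admissible weights form a complete analytic set, so they have no Borel characterization.
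\end{abstract}

\noindent{\bf Keywords:} frames of subspaces, fusion frames, Parseval frames, shorted operators, operator scaling, admissible weights.

\medskip
\noindent{\bf 2020 AMS Subject Classifications:} Primary 42C15, 47A64; Secondary 47H07, 03E15.

\section{Introduction}

Let $\hil$ be a separable complex Hilbert space, $\cW=\{W_i\}_{i\in I}$ a countable family of closed subspaces, and $w=\{w_i\}_{i\in I}$ a bounded family of positive numbers. Following Casazza and Kutyniok \cite{CK}, $\FS=(w_i,W_i)_{i\in I}$ is called a \emph{frame of subspaces} (FS), or a fusion frame, if for some $A,B>0$
\[
A\|f\|^2\le\sum_{i\in I}w_i^2\,\|P_{W_i}f\|^2\le B\|f\|^2\qquad\text{for every } f\in\hil .
\]
The optimal constants are denoted by $A_{\FS}$ and $B_{\FS}$, and $\FS$ is \emph{Parseval} if both are equal to $1$. For an invertible operator $G$, the family $G\FS=(w_i,GW_i)_{i\in I}$ is again a FS (\cite{CKL}, \cite{Gav}, \cite{RS}). We call it \emph{equivalent} to $\FS$.

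A frame of vectors with frame operator $S$ becomes Parseval after applying $S^{-1/2}$, and many questions about frames are reduced in this way to the Parseval case. Ruiz and Stojanoff \cite{RS} proved that the same works for Riesz bases of subspaces, but they found a FS which no invertible operator and no change of weights can make Parseval. They also proposed, as the key problem of the theory, to describe the set $\pesos$ of weights for which $\FS$ is a FS, and in particular to decide when it is not empty. Their work thus leaves two questions: what can be achieved by an operator, and what can be achieved by the weights.

When $\dim\hil<\infty$ the first question is answered by counting dimensions. One needs
\begin{equation}\label{conteo}
\sum_{i\in I}w_i^2\,\dim(V\cap W_i)\le\dim V\qquad\text{for every subspace } V ,
\end{equation}
with equality for $V=\hil$, together with a splitting condition in the cases of equality. Versions of this theorem are due to Barthe \cite{Bar} and Forster \cite{For} for lines, and to King \cite{King}, Klyachko \cite{Kly} and Bennett, Carbery, Christ and Tao \cite{BCCT} for subspaces. The algorithms of Tyler \cite{Tyl} and Gurvits \cite{Gur} (see also \cite{GGOW}) compute the operator. This theory depends on determinants and on compactness. In infinite dimension neither is available, and counting dimensions gives wrong answers (Example \ref{exp}). We know of no general criterion in that setting; for recent results on special classes see \cite{AAA}.

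The purpose of this work is to answer the first question for arbitrary frames of subspaces. Define a sequence of norms by splitting a vector along the subspaces, then splitting each piece again, and so on: $\|f\|_0=\|f\|$ and
\begin{equation}\label{normas}
\|f\|_{n+1}^2=\inf\Big\{\sum_{i\in I}w_i^{-2}\,\|g_i\|_n^2\ :\ f=\sum_{i\in I}g_i\,,\ \ g_i\in W_i\Big\}.
\end{equation}
We prove that \emph{$\FS$ is equivalent to a Parseval FS if and only if these norms are uniformly equivalent to the norm of $\hil$}. It is also enough that one equivalent FS has upper bound at most $1$ and another one has lower bound at least $1$. The operator can always be chosen to commute with all the symmetries of $\FS$ (Theorem \ref{parseval}).

Whether or not this happens, the exponential growth of the norms \eqref{normas} gives the best bounds $\sup_G A_{G\FS}$ and $\inf_G B_{G\FS}$ (Theorem \ref{radio}), and a single explicit procedure approaches both. Apply $S^{-1/4}$ to the subspaces, compute the new frame operator, and repeat. We show in Theorem \ref{cuarta} that after $n$ steps the bounds $A_n,B_n$ satisfy
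\[
A_n\ge\kappa(G)^{-4/\sqrt{\pi(n+1)}}\,A_{G\FS}\qquad\text{and}\qquad B_n\le\kappa(G)^{4/\sqrt{\pi(n+1)}}\,B_{G\FS}
\]
for \emph{every} invertible $G$, where $\kappa(G)=\|G\|\,\|G\inv\|$. The exponent is asymptotically sharp up to a factor $\sqrt2$, and the statement is false for the usual operator $S^{-1/2}$ (Example \ref{lento}).

We also describe all the Parseval frames in an equivalence class (Theorem \ref{frontera}). In finite dimension there is at most one, up to unitary operators. In general they correspond to the positive invertible elements of a noncommutative Poisson boundary, and there can be an infinite dimensional family of them, even for lines.

For the second question our answer is negative. The sequences with $\pesos\ne\varnothing$ form a complete analytic set, and so do those which become Parseval for some operator and some weights (Theorem \ref{analitico}). Hence the problem of \cite{RS}, in its full generality, has no solution by a Borel condition on the subspaces, and the weights cannot be eliminated from our criterion. This says nothing against characterizations that involve an auxiliary object, such as the one for lines conjectured by Balazs, Corso and Stoeva \cite{BCS} and proved by Tselishchev \cite{Tse}.

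Several ideas come from other areas. The model for Theorem \ref{parseval}, including its averaging step, is the theorem of Sz.-Nagy \cite{SzN} on similarity to unitary operators. Theorem \ref{radio} is a Collatz--Wielandt formula in the sense of nonlinear Perron--Frobenius theory \cite{LN}. For matrices, the order geometry of the positive cone was applied to this scaling problem by Weber and Sra \cite{WS}, and geodesic relaxations of operator scaling were studied by Soma and Uschmajew \cite{SU}. The random walk in the proof of Theorem \ref{cuarta} adapts the method of Baillon and Bruck \cite{BB} and Cominetti, Soto and Vaisman \cite{CSV} for averaged nonexpansive maps.

Section 2 collects facts about shorted operators, geometric means and frames. Section 3 introduces the nonlinear map on which the next three sections are based. Section 4 contains the characterization, Section 5 the optimal bounds, and Section 6 the description of the Parseval frames in a class. Admissible weights are treated in Section 7, and the examples are gathered in Section 8.

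\section{Preliminaries and Notations}

We write $L(\hil)$ for the bounded operators on $\hil$, $\id$ for the identity, $\glh$ for the invertible operators and $\glp$ for the positive invertible ones. If $X\in\glp$, then $\gamma(X)=\|X\inv\|\inv$ is the minimum of its spectrum. Series and monotone limits of operators are taken in the strong operator topology (SOT).

\subsection*{Shorted operators and geometric means.}

\begin{fed}
Let $W$ be a closed subspace, with inclusion $J:W\to\hil$. The \emph{shorted operator} of $X\in\glp$ to $W$ is
\[
\Sigma(X,W)=J\,(J^*X\inv J)\inv J^* .
\]
\end{fed}

\noindent The following variational formula is classical (see \cite{AT}):
\begin{equation}\label{variacional}
\pint{\Sigma(X,W)f}{f}=\inf\{\pint{Xg}{g}\ :\ P_Wg=P_Wf\},\qquad f\in\hil .
\end{equation}
It shows that $X\mapsto\Sigma(X,W)$ is monotone, concave and positively homogeneous, that $\Sigma(\id,W)=P_W$, and that $\Sigma(X,W)\le P_WXP_W$. For $G\in\glh$ we put
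\[
X_G=(G^*G)\inv,\qquad\text{so that}\qquad GX_GG^*=\id\quad\text{and}\quad\kappa(X_G)=\kappa(G)^2 .
\]
Since $GJ$ is bounded from below and has range $GW$,
\begin{equation}\label{proy}
P_{GW}=GJ\,(J^*G^*GJ)\inv J^*G^*=G\,\Sigma(X_G,W)\,G^* .
\end{equation}

The \emph{geometric mean} of $X,Y\in\glp$ is $X\gm Y=X^{1/2}(X^{-1/2}YX^{-1/2})^{1/2}X^{1/2}$. It is monotone in each variable, $(sX)\gm(tY)=\sqrt{st}\,(X\gm Y)$ for $s,t>0$, and $G(X\gm Y)G^*=(GXG^*)\gm(GYG^*)$ for $G\in\glh$ (see \cite{KA}).

\begin{rem}\label{delta}
For $X,Y\in\glp$ let $\delta(X,Y)=\min\{t\in\mathbb R: Y\le e^tX\}$. This function is not symmetric and may be negative. It satisfies $\delta(X,X)=0$, the triangle inequality, and $\delta(\id,X)+\delta(X,\id)=\log\kappa(X)$. By the monotonicity and homogeneity of the mean,
\begin{equation}\label{convexa}
\delta(X\gm Y,Z)\le\frac{\delta(X,Z)+\delta(Y,Z)}2\,,\qquad
\delta(Z,X\gm Y)\le\frac{\delta(Z,X)+\delta(Z,Y)}2\,.
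\end{equation}
The function $(X,Y)\mapsto\delta(Y,X)$ has the same properties. \EOE
\end{rem}

\subsection*{Preliminaries on frames of subspaces.}

Let $\FS$ be a FS and write $P_i=P_{W_i}$. The synthesis operator $T:\bigoplus_iW_i\to\hil$, given by $T(h_i)=\sum_iw_ih_i$, is bounded and surjective \cite{CK}. The frame operator is $S_{\FS}=TT^*=\sum_iw_i^2P_i$, and $A_{\FS}=\gamma(S_{\FS})$, $B_{\FS}=\|S_{\FS}\|$.

A \emph{splitting} of $f\in\hil$ is a family $g_i\in W_i$ with $\sum_iw_i^{-2}\|g_i\|^2<\infty$ and $\sum_ig_i=f$. The solution of least norm of $Th=f$ is $T^*S_{\FS}\inv f$. Therefore
\begin{equation}\label{minimo}
\pint{S_{\FS}\inv f}{f}=\min\Big\{\sum_{i\in I}w_i^{-2}\|g_i\|^2\ :\ (g_i)\text{ is a splitting of } f\Big\}.
\end{equation}
A \emph{symmetry} of $\FS$ is a unitary operator $U$ such that, for some permutation $\sigma$ of $I$, we have $UW_i=W_{\sigma(i)}$ and $w_{\sigma(i)}=w_i$ for every $i$.

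\section{Frames of subspaces and shorted operators}

In Sections 3 to 6, $\FS$ is a fixed FS for $\hil\neq\{0\}$.

\begin{fed}
For $X\in\glp$ we define
\[
\Phi(X)=\sum_{i\in I}w_i^2\,\Sigma(X,W_i).
\]
\end{fed}

\noindent Since $\gamma(X)P_i\le\Sigma(X,W_i)\le\|X\|P_i$, the series converges and $\Phi(X)\in\glp$.

\begin{pro}\label{Phi}
The map $\Phi$ has the following properties.
\begin{enumerate}
\item It is monotone, concave and positively homogeneous. In particular $\Phi(X+Y)\ge\Phi(X)+\Phi(Y)$ and $\delta(\Phi(X),\Phi(Y))\le\delta(X,Y)$.
\item For $G\in\glh$ we have $S_{G\FS}=G\,\Phi(X_G)\,G^*$. Hence
\[
\log B_{G\FS}=\delta(X_G,\Phi(X_G)),\qquad-\log A_{G\FS}=\delta(\Phi(X_G),X_G),
\]
and $G\FS$ is Parseval if and only if $\Phi(X_G)=X_G$.
\item For $f\in\hil$,
\[
\pint{\Phi(X)\inv f}{f}=\min\Big\{\sum_{i\in I}w_i^{-2}\pint{X\inv g_i}{g_i}\ :\ (g_i)\text{ is a splitting of }f\Big\}.
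\]
Hence $\Phi^\circ(X)=\Phi(X\inv)\inv$ is also monotone, concave and positively homogeneous.
\item $\Phi$ is SOT continuous on each set $\{X:\alpha\id\le X\le\beta\id\}$, $0<\alpha\le\beta$.
\item $\Phi(UXU^*)=U\Phi(X)U^*$ for every symmetry $U$ of $\FS$.
\end{enumerate}
\end{pro}

\begin{proof}
Items 1 and 5 follow from Eq.~\eqref{variacional}. Item 2 follows from Eq.~\eqref{proy} and the identity $GX_GG^*=\id$. For item 3, take $G=X^{-1/2}$ and apply Eq.~\eqref{minimo} to $G\FS$ and to the vector $Gf$, whose splittings are the families $(Gg_i)$. The resulting formula expresses $\pint{\Phi^\circ(X)f}{f}$ as a minimum of positive linear functionals of $X$.

We prove item 4. Inversion is SOT continuous on sets of operators with uniformly bounded inverses, so each $\Sigma(\,\cdot\,,W_i)$ is SOT continuous on the given set. For a finite $F\subseteq I$, the tail $Z_F=\sum_{i\notin F}w_i^2\Sigma(X,W_i)$ satisfies $0\le Z_F\le\beta\sum_{i\notin F}w_i^2P_i$. Thus
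\[
\|Z_Ff\|^2\le\beta^2B_{\FS}\sum_{i\notin F}w_i^2\|P_if\|^2,
\]
which tends to $0$ uniformly in $X$ as $F$ increases.
\end{proof}

\noindent By item 3 and induction, the norms \eqref{normas} are given by
\begin{equation}\label{normas2}
\|f\|_n^2=\pint{\Phi^n(\id)\inv f}{f}.
\end{equation}
The next lemma identifies the effect of the two iterations mentioned in the introduction.

\begin{lem}\label{paso}
Let $G\in\glh$ and $S=S_{G\FS}$. Then
\[
X_{S^{-1/2}G}=\Phi(X_G)\qquad\text{and}\qquad X_{S^{-1/4}G}=X_G\gm\Phi(X_G).
\]
\end{lem}

\begin{proof}
For real $t$ we have $G\,X_{S^{-t}G}\,G^*=S^{2t}$. On the other hand $G\Phi(X_G)G^*=S$ and $G(X_G\gm\Phi(X_G))G^*=\id\gm S=S^{1/2}$.
\end{proof}

\section{Equivalence with Parseval frames}

\begin{teo}\label{parseval}
Let $\FS$ be a FS for $\hil$. The following conditions are equivalent.
\begin{enumerate}
\item There exists $G\in\glh$ such that $G\FS$ is Parseval.
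\item There exist $G_1,G_2\in\glh$ such that $B_{G_1\FS}\le1\le A_{G_2\FS}$.
\item There exists $C\ge1$ such that the norms \eqref{normas} satisfy
\[
C\inv\|f\|\le\|f\|_n\le C\|f\|\qquad\text{for every } f\in\hil\text{ and } n\in\NN .
\]
\item There exists $G\in\glp$, commuting with every symmetry of $\FS$, such that $G\FS$ is Parseval.
\end{enumerate}
If $G$ is as in item 1, then item 3 holds with $C=\kappa(G)$. If item 3 holds, then item 4 holds with $\kappa(G)\le C^3$.
\end{teo}

\begin{proof}
The implications $4\Rightarrow1\Rightarrow2$ are trivial.

$2\Rightarrow3$. Let $Y_1=X_{G_1}/\gamma(X_{G_1})$ and $Y_2=X_{G_2}/\|X_{G_2}\|$, so that $Y_2\le\id\le Y_1$. By Proposition \ref{Phi}, $\Phi(Y_1)\le Y_1$ and $\Phi(Y_2)\ge Y_2$. Since $\Phi$ is monotone,
\[
\kappa(G_2)^{-2}\id\le Y_2\le\Phi^n(\id)\le Y_1\le\kappa(G_1)^2\id\qquad\text{for every } n .
\]
By Eq.~\eqref{normas2}, item 3 holds with $C=\max\{\kappa(G_1),\kappa(G_2)\}$.

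$3\Rightarrow4$. Let $\mathcal M$ be the commutant of the group of symmetries. By Proposition \ref{Phi}, $\Phi$ maps $\mathcal M\cap\glp$ into itself. For $N\in\NN$ consider
\[
\mathcal K_N=\big\{\,Y\in\mathcal M\ :\ C^{-2}\id\le Y\le C^2\id\ \text{ and }\ \Phi(Y)\ge Y-\tfrac1N\id\,\big\}.
\]
These sets decrease with $N$. They are convex because $\Phi$ is concave, and SOT closed because $\Phi$ is continuous. Hence they are compact in the weak operator topology. They are not empty: by hypothesis $C^{-2}\id\le\Phi^n(\id)\le C^2\id$ for all $n$, and the average $Y_N=\frac1N\sum_{n=0}^{N-1}\Phi^n(\id)$ satisfies
\[
\Phi(Y_N)\ge\frac1N\sum_{n=1}^{N}\Phi^n(\id)=Y_N+\frac{\Phi^N(\id)-\id}N\ge Y_N-\frac1N\id .
\]
Take $Y\in\bigcap_N\mathcal K_N$. Then $\Phi(Y)\ge Y$, so the sequence $\Phi^n(Y)$ increases. It is bounded, since $\Phi^n(Y)\le C^2\Phi^n(\id)\le C^4\id$. Its limit $X$ lies in $\mathcal M$ and satisfies $C^{-2}\id\le X\le C^4\id$. By continuity, $\Phi(X)=X$. The operator $G=X^{-1/2}$ has the required properties.
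\end{proof}

\begin{rem}
\begin{enumerate}
\item Every unitary which commutes with all the $P_i$ is a symmetry. So the operator of item 4 belongs to the von Neumann algebra generated by the $P_i$. If $\FS$ is invariant under a group of unitaries (translations or time-frequency shifts, for instance), so is $G\FS$. The group need not be amenable.
\item Apply $S^{-1/2}$ repeatedly, computing the frame operator anew at each step, and let $G_n$ be the product of the first $n$ factors. By Lemma \ref{paso}, $\|f\|_n=\|G_nf\|$. Item 3 therefore says that the operators $G_n$ and $G_n\inv$ are uniformly bounded.
\item For lines $W_i=\C f_i$, the theorem decides when $\{w_i\,Gf_i/\|Gf_i\|\}_{i\in I}$ is a Parseval frame for some $G\in\glh$. This is the infinite dimensional form of the problem solved in \cite{Bar} and \cite{For}. \EOE
\end{enumerate}
\end{rem}

\section{Optimal frame bounds}

\begin{fed}
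The \emph{optimal bounds} of the class of $\FS$ are
\[
\lambda_-=\sup_{G\in\glh}A_{G\FS}\qquad\text{and}\qquad\lambda_+=\inf_{G\in\glh}B_{G\FS}\,.
\]
\end{fed}

\begin{teo}\label{radio}
For every FS,
\[
\lambda_-=\lim_{n\to\infty}\ \inf_{\|f\|=1}\|f\|_n^{-2/n}\qquad\text{and}\qquad
\lambda_+=\lim_{n\to\infty}\ \sup_{\|f\|=1}\|f\|_n^{-2/n}.
\]
In particular $\lambda_-\le\lambda_+$.
\end{teo}

\begin{proof}
By Eq.~\eqref{normas2}, the two sequences are $a_n=\gamma(\Phi^n(\id))^{1/n}$ and $\|\Phi^n(\id)\|^{1/n}$. By Proposition \ref{Phi}, $\lambda_-$ is the supremum of the numbers $a$ such that $\Phi(X)\ge aX$ for some $X\in\glp$. For such a pair,
\[
\Phi^n(\id)\ge\|X\|\inv\Phi^n(X)\ge a^n\kappa(X)\inv\id .
\]
Thus $\liminf a_n\ge\lambda_-$. Conversely, fix $n$, put $a=a_n$, and let $X=\sum_{k=0}^{n-1}a^{-k}\Phi^k(\id)$. Then
\[
\Phi(X)\ge\sum_{k=0}^{n-1}a^{-k}\Phi^{k+1}(\id)=a\big(X-\id+a^{-n}\Phi^n(\id)\big)\ge aX ,
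\]
so $a_n\le\lambda_-$. This proves the first formula.

The argument used only item 1 of Proposition \ref{Phi}, so it applies to $\Phi^\circ$. Now $\Phi(X)\le bX$ if and only if $\Phi^\circ(X\inv)\ge b\inv X\inv$, and $(\Phi^\circ)^n(\id)=\Phi^n(\id)\inv$. This gives the second formula.
\end{proof}

\noindent That proof uses different operators for the two bounds. We now approach both with the same sequence. Put
\[
\theta_n=4^{-n}\binom{2n+2}{n+1}\le\frac4{\sqrt{\pi(n+1)}}\,,\qquad n\ge0 .
\]

\begin{teo}\label{cuarta}
Let $\FS$ be a FS for $\hil$. Define $\cV^{(0)}=\FS$ and $\cV^{(n+1)}=S_{\cV^{(n)}}^{-1/4}\,\cV^{(n)}$, and let $A_n$, $B_n$ be the bounds of $\cV^{(n)}$. Then:
\begin{enumerate}
\item For every $G\in\glh$ and $n\ge0$,
\begin{equation}\label{tasa}
A_n\ge\kappa(G)^{-\theta_n}A_{G\FS}\qquad\text{and}\qquad B_n\le\kappa(G)^{\theta_n}B_{G\FS}\,.
\end{equation}
\item $A_n$ increases to $\lambda_-$ and $B_n$ decreases to $\lambda_+$.
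\end{enumerate}
\end{teo}

\begin{proof}
Let $X_0=\id$ and $X_{n+1}=X_n\gm\Phi(X_n)$. By Lemma \ref{paso}, $\cV^{(n)}=G_n\FS$ with $X_{G_n}=X_n$. Let $d(X,Y)$ denote either $\delta(X,Y)$ or $\delta(Y,X)$, and put $r_n=d(X_n,\Phi(X_n))$. Then $r_n=\log B_n$ in the first case and $r_n=-\log A_n$ in the second. In both cases $d$ has the properties of Remark \ref{delta}, and $\Phi$ does not increase $d$.

\smallskip
1. Fix $G$ and let $Y=X_G$. Multiplying all the weights by a constant does not change the subspaces of $\cV^{(n)}$, and it multiplies all frame bounds by the same number. So we may assume that $d(Y,\Phi(Y))=0$. With $D=2\log\kappa(G)=d(\id,Y)+d(Y,\id)$, we must show that $r_n\le\theta_nD/2$.

By the triangle inequality, $d(Y,\Phi(X_n))\le d(\Phi(Y),\Phi(X_n))\le d(Y,X_n)$. Then Eq.~\eqref{convexa} gives $d(Y,X_{n+1})\le d(Y,X_n)$. Hence $d(Y,\Phi(X_n))\le d(Y,\id)$, and
\begin{equation}\label{borde}
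d(X_0,\Phi(X_n))\le D\qquad\text{for every } n\ge0 .
\end{equation}
For $0\le k\le l$ define
\[
g(k,l)=\tfrac12\,d(X_k,X_l)+\tfrac12\,d(X_k,\Phi(X_l)),
\]
and set $g(k,k-1)=0$ for $k\ge0$ and $g(-1,l)=D$ for $l\ge0$. We claim that
\begin{equation}\label{dos}
d(X_k,X_l)\le g(k,l-1)\quad\text{and}\quad d(X_k,\Phi(X_l))\le g(k-1,l),\qquad0\le k\le l .
\end{equation}
The first inequality is trivial if $l=k$. If $l>k$, it is Eq.~\eqref{convexa} applied to $X_l=X_{l-1}\gm\Phi(X_{l-1})$. The second one is Eq.~\eqref{borde} if $k=0$. If $k\ge1$,
\[
d(X_k,\Phi(X_l))\le\tfrac12\,d(X_{k-1},\Phi(X_l))+\tfrac12\,d(\Phi(X_{k-1}),\Phi(X_l))\le g(k-1,l).
\]
Averaging the two inequalities \eqref{dos}, we get
\begin{equation}\label{paseo}
g(k,l)\le\tfrac12\,g(k,l-1)+\tfrac12\,g(k-1,l),\qquad0\le k\le l .
\end{equation}

Consider the walk which starts at $(k,l)=(n,n)$, lowers one of the two coordinates by $1$ according to a fair coin, and stops when $k=-1$ or $l=k-1$. Iterating Eq.~\eqref{paseo} gives $r_n/2=g(n,n)\le p_nD$, where $p_n$ is the probability of stopping at $k=-1$. The difference $l-k$ is a simple random walk starting at $0$, and $p_n$ is the probability that it makes $n+1$ upward steps before it becomes negative. This happens exactly when it stays nonnegative during its first $2n+1$ steps. By the reflection principle,
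\[
p_n=2^{-2n-1}\binom{2n+1}{n}=\frac{\theta_n}4\,.
\]
Therefore $r_n\le\theta_nD/2$.

\smallskip
2. By Eq.~\eqref{convexa}, both $d(X_n,X_{n+1})$ and $d(X_{n+1},\Phi(X_n))$ are at most $r_n/2$. So
\[
r_{n+1}\le d(X_{n+1},\Phi(X_n))+d(\Phi(X_n),\Phi(X_{n+1}))\le r_n ,
\]
and both sequences are monotone. By definition $A_n\le\lambda_-$ and $B_n\ge\lambda_+$. To finish, let $n\to\infty$ in Eq.~\eqref{tasa} and then optimize over $G$.
\end{proof}

\begin{cor}\label{casi}
For every FS, $\ \inf_G B_{G\FS}/A_{G\FS}=\lambda_+/\lambda_-$. If $G\FS$ is tight, then its bound is $\lambda_-=\lambda_+$, and $B_n/A_n\le\kappa(G)^{2\theta_n}$ for every $n$. \qed
\end{cor}

\begin{rem}
Since $\theta_0=2$, the case $n=0$ of Eq.~\eqref{tasa} is the estimate of \cite[Corollary 3.9]{RS}. If $G\FS$ is tight, Corollary \ref{casi} gives $B_n/A_n\le e^\varepsilon$ after $O(\varepsilon^{-2}\log^2\kappa(G))$ steps. The implied constant does not depend on the dimension, on the number of subspaces or on the weights. \EOE
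\end{rem}

\section{The Parseval frames in an equivalence class}

In this section we assume that $\FS$ is Parseval. By Proposition \ref{Phi}, $G\FS$ is Parseval if and only if $X_G$ belongs to
\[
\cF=\{X\in\glp:\Phi(X)=X\},
\]
and $X_G$ determines $G$ up to a unitary factor on the left. We shall describe $\cF$ by means of the normal, unital, completely positive \emph{linear} map
\[
\Lambda(Z)=\sum_{i\in I}w_i^2\,P_iZP_i\,,\qquad Z\in L(\hil).
\]
Let $\cN=\{Z:\Lambda(Z)=Z\}$ and $\cN^+=\cN\cap\glp$. The space $\cN$ is known as the Poisson boundary of $\Lambda$ (Izumi \cite{Izu}). For $X\in\glp$,
\begin{equation}\label{lineal}
\Phi(X)\le\Lambda(X)\qquad\text{and}\qquad\Phi(X)\inv\le\Lambda(X\inv).
\end{equation}
The first inequality holds because $\Sigma(X,W_i)\le P_iXP_i$. The second follows from item 3 of Proposition \ref{Phi}, with the splitting $g_i=w_i^2P_if$.

Let $E(Z)$ be the weak limit of $\frac1N\sum_{n=0}^{N-1}\Lambda^n(Z)$ along a fixed free ultrafilter. Then $E$ is a unital completely positive idempotent with range $\cN$. By a theorem of Choi and Effros \cite[Theorem 3.1 and its proof]{CE}, such a map satisfies
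\[
E(HZ)=E(H\,E(Z))\quad\text{and}\quad E(ZH)=E(E(Z)\,H),\qquad H\in\cN,\ Z\in L(\hil).
\]
Hence $\ker E$ is invariant under left and right multiplication by every $H\in\cN$. It is norm closed, so it is also invariant under multiplication by $H\inv$ when $H\in\cN^+$.

\begin{lem}\label{barrera}
Let $H\in\cN^+$ and $K=E(H\inv)\in\cN^+$.
\begin{enumerate}
\item $E(K\inv)=H$.
\item If $Y\in\glp$ satisfies $\Phi(Y)\le Y\le H$ and $E(Y)=H$, then $\Phi^m(Y)\ge K\inv$ for every $m\ge0$.
\end{enumerate}
\end{lem}

\begin{proof}
1. We have $K-H\inv\in\ker E$, and so $H-K\inv=K\inv(K-H\inv)H\in\ker E$.

2. The operator $Z=H-Y$ is positive and $E(Z)=0$. Hence $0\le E(Z^2)\le\|Z\|E(Z)=0$. The Cauchy--Schwarz inequality for the positive functionals $\pint{E(\cdot)f}{f}$ then gives $E(ZY\inv)=0$. Therefore $Y\inv-H\inv=H\inv ZY\inv\in\ker E$, that is, $E(Y\inv)=K$. The sequence $\Phi^n(Y)$ decreases, so by Eq.~\eqref{lineal} and induction,
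\[
\Phi^m(Y)\inv\le\Phi^n(Y)\inv\le\Lambda^n(Y\inv)\qquad\text{for } n\ge m .
\]
Averaging over $n$ we obtain $\Phi^m(Y)\inv\le E(Y\inv)=K$.
\end{proof}

\begin{teo}\label{frontera}
Let $\FS$ be a Parseval FS. The maps
\[
\cF\ni X\longmapsto\lim_{n\to\infty}\Lambda^n(X)\qquad\text{and}\qquad\cN^+\ni H\longmapsto\lim_{n\to\infty}\Phi^n(H)
\]
are mutually inverse bijections between $\cF$ and $\cN^+$. They are monotone and positively homogeneous.
\end{teo}

\begin{proof}
If $X\in\cF$, then $X\le\Lambda(X)$ by Eq.~\eqref{lineal}. So $\Lambda^n(X)$ increases to $E(X)\in\cN^+$, and $X\le E(X)$.

Let $H\in\cN^+$ and $K=E(H\inv)$. Since $\Phi(H)\le\Lambda(H)=H$, Lemma \ref{barrera} applies to $Y=H$. Thus $\Phi^n(H)$ decreases to an operator $X'$ with $K\inv\le X'\le H$, and $X'\in\cF$ by continuity. Applying $E$ to these inequalities gives $E(X')=H$.

It remains to see that $X'$ is the only $X\in\cF$ with $E(X)=H$. Such an $X$ satisfies $X\le H$, hence $X\le\Phi^n(H)$ for all $n$, and so $Z=X'-X\ge0$. For $t\ge0$ let $Y_t=X-tZ$. Then $Y_t\le H$ and $E(Y_t)=H$. Suppose that $Y_t\in\glp$. Since $(1+t)X=Y_t+tX'$, concavity gives
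\[
Y_t+tX'=(1+t)\,\Phi(X)\ge\Phi(Y_t)+tX' .
\]
So $\Phi(Y_t)\le Y_t$, and Lemma \ref{barrera} shows that $Y_t\ge K\inv$. Consequently the set $\{t\ge0:Y_t\in\glp\}$, which is open in $[0,\infty)$ and contains $0$, is also closed. Then $X-tZ\ge0$ for every $t\ge0$, and $Z=0$.

The last assertion is clear from the formulas.
\end{proof}

\begin{cor}\label{unicidad}
Let $\FS$ be a Parseval FS. The following conditions are equivalent.
\begin{enumerate}
\item Whenever $G\FS$ is Parseval, $|G|$ commutes with every $P_i$.
\item $\cN$ is the commutant $\{P_i:i\in I\}'$.
\end{enumerate}
They imply that every Parseval FS equivalent to $\FS$ is unitarily equivalent to it. They hold if $\dim\hil<\infty$, and they fail if the von Neumann algebra generated by the $P_i$ is not injective.
\end{cor}

\begin{proof}
Every positive invertible element of the commutant is fixed by $\Phi$ and by $\Lambda$, hence by the bijections of Theorem \ref{frontera}. So these elements exhaust $\cF$ if and only if they exhaust $\cN^+$. Since $\cN^+$ spans $\cN$, the two conditions are equivalent. Under item 1, the polar decomposition $G=U|G|$ gives $GW_i=UW_i$.

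The last two facts about item 2 are known (see \cite{AGG}). In finite dimension,
\[
2\tr\big(Z^*(Z-\Lambda(Z))\big)=\sum_iw_i^2\,\|P_iZ-ZP_i\|_2^2 ,
\]
which gives item 2. In general, item 2 makes $E$ a projection of norm one onto the commutant. Then the commutant is injective, and so is the bicommutant.
\end{proof}

\section{Admissible weights}

Now we let the weights vary. Assume that $\dim\hil=\infty$ and $I=\NN$. We identify a sequence of closed subspaces with its sequence of projections. With the product of the strong topologies, these sequences form a Polish space.

A \emph{tree} is a set of finite sequences of natural numbers which contains the initial segments of its elements. We write $|t|$ for the length of $t$. An \emph{antichain} is a set of sequences none of which extends another. We use the classical fact that the trees with an infinite branch form a complete analytic set, which is therefore not Borel \cite[27.1]{Kec}.

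\begin{teo}\label{analitico}
There is a continuous map $\cT\mapsto\cW^{\cT}$, from trees to generating sequences of subspaces with commuting projections, such that:
\begin{enumerate}
\item If $\cT$ has an infinite branch, then $\cW^{\cT}$ is a Parseval FS for some weights.
\item Otherwise, $\mathcal P(\cW^{\cT})=\varnothing$.
\end{enumerate}
In consequence, both sets
\[
\{\cW:\pesos\ne\varnothing\}\quad\text{and}\quad\{\cW:G\FS\text{ is Parseval for some } w\text{ and some } G\in\glh\}
\]
are complete analytic, and neither is Borel.
\end{teo}

\begin{proof}
First replace $\cT$ by its union with a fixed tree which has elements of every length but no infinite branch. This operation is continuous and does not affect the existence of an infinite branch.

Index an orthonormal basis of $\hil$ as $\{p_n\}\cup\{q_{F,j}\}$, where $n\ge0$, $j\in\{1,2\}$, and $F$ runs over all nonempty finite antichains of finite sequences. The family $\cW^{\cT}$, enumerated in a fixed order, consists of:
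\begin{itemize}
\item the lines $\C q_{F,j}$;
\item for each finite sequence $t$ and each $j\in\{1,2\}$, the closed subspace $W_{t,j}$ spanned by $\{q_{F,j}:t\in F\}$, together with $p_{|t|}$ if $t\in\cT$.
\end{itemize}
It is generating and depends continuously on $\cT$. All its projections are diagonal. We denote by $c_{t,j}$ the square of the weight of $W_{t,j}$.

1. Let $(t_n)_{n\ge0}$ be a branch, with $|t_n|=n$. For the sequences $t$ outside the branch, choose $c_{t,1}=c_{t,2}=\eta_t>0$ with $\sum_t\eta_t<1/4$. On the branch put
\[
c_{t_n,1}=c_{t_n,2}=\tfrac12-\sum\{\eta_t:t\in\cT,\ |t|=n,\ t\ne t_n\}>0 .
\]
Then the frame operator fixes each $p_n$. An antichain $F$ meets the branch at most once, so $\sum_{t\in F}c_{t,j}<3/4$. Giving the line $\C q_{F,j}$ the squared weight $1-\sum_{t\in F}c_{t,j}$, we obtain a Parseval FS.

2. Suppose that some weights give a FS with bounds $A$ and $B$, and let $c_t=c_{t,1}+c_{t,2}$. Testing the frame inequalities on the basis, we get
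\[
\sum_{t\in\cT,\ |t|=n}c_t\ge A\quad\text{for every } n,\qquad\sum_{t\in F}c_t\le2B\quad\text{for every antichain } F .
\]
For a finite sequence $s$, let $m_n(s)$ be the sum of the $c_t$ over the $t\in\cT$ of length $n$ which extend $s$. Put $M(s)=\sup_nm_n(s)$ and $m(s)=\limsup_nm_n(s)$.

Let $s_1,s_2,\dots$ be the immediate successors of $s$. If we choose one level above each $s_k$, the union of these levels is an antichain. Hence $\sum_kM(s_k)\le2B$. For $n>|s|$ we have $m_n(s)=\sum_km_n(s_k)$, and the terms are dominated by the summable sequence $M(s_k)$. By Fatou's lemma,
\[
m(s)\le\sum_km(s_k).
\]
So every $s$ with $m(s)>0$ has an immediate successor with the same property. The empty sequence has $m\ge A$, and $m(s)>0$ implies $s\in\cT$. Thus $\cT$ has an infinite branch.

Finally, the second set in the statement is contained in the first, so our map reduces the trees with an infinite branch to each of them. Both sets are analytic, being projections of Borel sets of pairs $(w,\cW)$. For the first one this is clear. For the second, use item 3 of Theorem \ref{parseval} and note that each $\Phi^n(\id)$ is a Borel function of $(w,\cW)$.
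\end{proof}

\section{Examples}

We begin with the two examples of \cite{RS} on Parseval frames.

\begin{exa}
Suppose that $S=S_{\FS}$ commutes with every $P_i$. Then $\Sigma(S^n,W_i)=S^nP_i$, so $\Phi^n(\id)=S^n$. By Theorem \ref{radio}, $\lambda_-=A_{\FS}$ and $\lambda_+=B_{\FS}$: no invertible operator improves either bound.

In \cite[Example 7.6]{RS} the subspaces are $\sspan\{e_1,e_2\}$, $\sspan\{e_1,e_3\}$ and $\C e_4$ in $\C^4$. Here $S$ is diagonal with entries $w_1^2+w_2^2$, $w_1^2$, $w_2^2$, $w_3^2$. So the least ratio $B/A$, over all operators and all weights, is exactly $2$.

In \cite[Example 7.5]{RS} they are $W_1=\{e_1\}^\perp$ and $W_k=\sspan\{e_1,e_k\}$ for $k\ge2$. The diagonal entries of $S$ are $\sum_{k\ge2}w_k^2$ and the numbers $w_1^2+w_k^2$. The infimum of the ratios is $1$, and it is attained by no choice of operator and weights. \EOE
\end{exa}

\begin{exa}\label{exp}
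In $L^2[0,1]$ take $W_k=\C e^{\pi ikx}$ and $w_k=1$, for $k\in\mathbb Z$. Finite subfamilies are linearly independent, so Eq.~\eqref{conteo} holds for every finite dimensional $V$. The dual inequality $\sum_k\dim P_VW_k\ge\dim V$ also holds, because the family is generating. Nevertheless this FS is tight with bound $2$. By Corollary \ref{casi}, $B_{G\FS}\ge2$ for every $G\in\glh$. \EOE
\end{exa}

The remaining examples share a construction. Let $\Omega$ be a countable set, with a family of $q$-element subsets, called \emph{cells}, such that each point lies in exactly $r$ cells. For each cell $h$ take the $q$ lines spanned by a Fourier basis of $\ell^2(h)$, all with weight $r^{-1/2}$. This is a Parseval FS for $\ell^2(\Omega)$. For a unit vector $u$ we have $\Sigma(X,\C u)=\pint{X\inv u}{u}\inv P_{\C u}$. Hence $\Phi$ and $\Lambda$ preserve the diagonal operators, which we identify with functions $\rho$ on $\Omega$, and
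\begin{equation}\label{celdas}
\Phi(\rho)(x)=\frac1r\sum_{h\ni x}\Big(\frac1q\sum_{y\in h}\frac1{\rho(y)}\Big)\inv,\qquad
\Lambda(\rho)(x)=\frac1r\sum_{h\ni x}\ \frac1q\sum_{y\in h}\rho(y).
\end{equation}
When the cells are the edges of an $r$-regular graph, the lines are $\C(e_x\pm e_y)$ and $\Lambda$ acts on functions as the lazy random walk.

\begin{exa}
Take a connected regular graph, and add to its FS the line $\C e_o$ at a vertex $o$, with weight $\sqrt t$. We claim that \emph{the new FS is equivalent to a Parseval one for some $t>0$ if and only if the graph is transient}. Thus the answer is positive for $\mathbb Z^3$ and negative for $\mathbb Z^2$. On functions, the new map is $\Phi_t(\rho)=\Phi(\rho)+t\rho(o)\chi_o$, where $\chi_o$ is the indicator of $o$.

If the graph is transient, $\rho=1+\sum_{n\ge0}\Lambda^n(\chi_o)$ is bounded and $\Lambda(\rho)=\rho-\chi_o$. By Eq.~\eqref{lineal}, $\Phi_t(\rho)\le\rho$ for $t\le1/\rho(o)$. Also $\Phi_t(\id)\ge\id$. So item 2 of Theorem \ref{parseval} holds.

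Conversely, every diagonal change of signs is a symmetry. If the new FS is equivalent to a Parseval one, item 4 of Theorem \ref{parseval} provides a diagonal fixed point $\rho$ of $\Phi_t$. By Eq.~\eqref{lineal}, $\Lambda(1/\rho)\ge1/\Phi(\rho)\ge1/\rho$, and the last inequality is strict at $o$. This is impossible on a recurrent graph, where bounded subharmonic functions are constant. \EOE
\end{exa}

\begin{exa}
Take the FS of the $3$-regular tree. An operator which leaves all the lines $\C(e_x\pm e_y)$ invariant is scalar. Indeed, it preserves the planes $\sspan\{e_x,e_y\}$ of the edges, hence their intersections $\C e_x$, and adjacent vertices must have the same eigenvalue. It follows that a unitary carrying each line of $G\FS$ onto the corresponding line of $G'\FS$ exists only if $X_G$ and $X_{G'}$ are proportional.

The bounded harmonic functions on the tree form an infinite dimensional space. Those with positive infimum belong to $\cN^+$. By Theorem \ref{frontera}, they give an infinite dimensional family of Parseval FS with the same weights which are all equivalent, while two of them are unitarily equivalent only if the functions are proportional. \EOE
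\end{exa}

\begin{exa}\label{lento}
For $k\in\NN$, let $\Omega_k$ be a tree in which every vertex has one parent and $k^2$ children. Give it levels $j\in\mathbb Z$ which increase by $1$ from parent to child. Divide the children of each vertex into $k$ groups of size $k$, and let a cell be a vertex together with one of its groups. Then $q=r=k+1$. If $\rho=(\rho_j)$ depends only on the level, Eq.~\eqref{celdas} reads
\[
\Phi(\rho)_j=\frac{k}{\rho_j\inv+k\rho_{j+1}\inv}+\frac1{\rho_{j-1}\inv+k\rho_j\inv}\,.
\]
As $k\to\infty$ this tends to $\rho_{j+1}$, uniformly for sequences with values in a fixed interval $[1,b]$, where $b>1$.

Let $\FS$ be the orthogonal sum of these Parseval FS over all $k$. Let $X$ be the diagonal operator equal to $1$ on the levels $j\le0$ and to $b$ on the levels $j>0$. Put $\cV=X^{-1/2}\FS$. Then $G\cV$ is Parseval for $G=X^{1/2}$, and $\kappa(G)^2=b$. By Lemma \ref{paso}, the two iterations starting at $\cV$ are described by the orbits of $X$ under $\Phi$ and under $\rho\mapsto\sqrt{\rho\,\Phi(\rho)}$. At each step, the upper frame bound is the supremum of $\Phi(\rho)/\rho$ over all $k$ and $j$. We fix the number $n$ of steps and let $k\to\infty$.

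For $S^{-1/2}$ the limit is a shift of the initial sequence. So the upper bound is at least $b$ after any number of steps, although $\lambda_+=1$.

For $S^{-1/4}$, each step of the limit replaces $\log\rho$ by its average with its shift. After $n$ steps the largest jump of $\log\rho$ is $2^{-n}\binom n{\lfloor n/2\rfloor}\log b$. Hence
\[
B_n\ge\kappa(G)^{\tau_n}B_{G\cV}\,,\qquad\text{where}\qquad\tau_n=2^{1-n}\binom n{\lfloor n/2\rfloor}\sim\frac{\theta_n}{\sqrt2}\,.
\]
So the exponent in Theorem \ref{cuarta} has the correct order. \EOE
\end{exa}

\end{document}
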